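\documentclass[letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition} \newtheorem{definition}{Definition}
\theoremstyle{remark} \newtheorem{remark}{Remark}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sing}{Sing}
\title[Discriminants of log-smooth families]{Singularities of discriminants and isotriviality of log-smooth families}
\author{Claude}
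\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}
This paper is about the discriminant of a family of pairs of log-general type. Over $\PP^1$, a family that is not birationally isotrivial has at least three singular fibers. This is algebraic hyperbolicity in the sense of Shafarevich, see \cite{VZ01}, \cite{We20} and \cite{WW23}. We show that over $\PP^2$ there is a further constraint, of a different kind: an irreducible discriminant has to be very singular.

\begin{theorem}\label{T:nodal}
Let $S\subset \PP^2$ be an irreducible curve of degree $d$ whose only singularities are $\delta$ nodes. Assume that a finite \'etale cover of $\PP^2\setminus S$ carries a log-smooth family of $n$-dimensional klt pairs of log-general type which is not birationally isotrivial. Then
$$\delta>\frac{d^2}{9n(n+1)}.$$
\end{theorem}

Nothing about the fibers enters the bound except their dimension. The order $d^2$ is the largest possible, since $\delta<d^2/2$. Theorem \ref{T:nodal} is the case $m=2$, $b=1$ of the next statement.

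\begin{theorem}\label{T:discriminant}
Let $S\subset \PP^m$, $m\geq 2$, be an irreducible hypersurface of degree $d$. Let $\mu$ be the sum of the Milnor numbers of the singular points of a general plane section of $S$, and let $b\geq 1$ be an upper bound for each of them. Assume that a finite \'etale cover of $\PP^m\setminus S$ carries a log-smooth family of $n$-dimensional klt pairs of log-general type which is not birationally isotrivial. Then
$$\mu>\frac{4\,d^2}{9\,(b+1)^2\,n(n+1)}.$$
\end{theorem}

Using his theorem on zeros of log-one-forms, which extends \cite{PS14}, Wei showed that log-smooth families over a compactified quasi-abelian variety are birationally isotrivial \cite{We20}. We prove that isotriviality persists after cutting with, or removing, any number of divisors whose degrees grow fast enough.

\begin{theorem}\label{T:complete intersection}
Let $(P,L)$ be either a projective space with $L=0$, or a projective log-smooth pair with $\Omega^1_P(\log L)$ trivial, such as the standard compactification of a quasi-abelian variety. Fix $n\geq 1$. Let $D_1,\dots,D_c$ be smooth divisors such that $L+D_1+\dots+D_c$ is reduced with simple normal crossings, and such that
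$$D_i-n\,(D_1+\dots+D_{i-1})\quad\text{is ample for }1\leq i\leq c.$$
For a subset $I\subset\{1,\dots,c\}$, put
$$Y=\bigcap_{i\in I}D_i,\qquad U=Y\setminus\Big(L\cup\bigcup_{i\notin I}D_i\Big),$$
and assume that $\dim Y\geq 2$. Then every log-smooth family of klt pairs of log-general type and of dimension at most $n$, over any finite \'etale cover of $U$, is birationally isotrivial.
\end{theorem}

These results are consequences of one main theorem. We fix the terminology before stating it.

\begin{definition}\label{D:family}
A \emph{log-smooth family of klt pairs of log-general type} over a smooth variety $U'$ is a smooth projective morphism $f:X_{U'}\to U'$ with connected fibers, together with a $\mathbb{Q}$-divisor $\Delta$ with coefficients in $(0,1)$, possibly zero. We require that the support of $\Delta$ has simple normal crossings relative to $U'$, and that $K_{X_{U'}}+\Delta$ is big on the generic fiber. As in \cite{We20}, the family is \emph{birationally isotrivial} if two general fibers have isomorphic log-canonical models.
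\end{definition}

No condition is imposed on the way the family degenerates outside $U'$. For a reduced divisor $S$ on a smooth variety $Y$, we write $T_Y(-\log S)$ for the sheaf of vector fields that preserve the ideal of $S$.

\begin{theorem}\label{T:main}
Let $Y$ be a smooth projective variety of dimension at least $2$, and let $S$ be a reduced divisor on $Y$ with arbitrary singularities. Assume that a finite \'etale cover of $Y\setminus S$ carries a log-smooth family of $n$-dimensional klt pairs of log-general type which is not birationally isotrivial. Then there are a reflexive sheaf $\cN$ on $Y$, an integer $1\leq r\leq n$, and a non-zero morphism
$$\sigma:\Sym^r T_Y(-\log S)\to \cN,$$
such that
\begin{align}
H^0(Y,\cN\otimes M^{-1})&=0\quad\text{for every nef line bundle }M,\label{E:H0}\\
H^1(Y,\cN\otimes M^{-1})&=0\quad\text{for every ample line bundle }M.\label{E:H1}
\end{align}
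\end{theorem}

\begin{remark}
The map $\sigma$ is the iterated Kodaira--Spencer map of Viehweg and Zuo \cite{VZ01}, \cite{VZ02}. The vanishing \eqref{E:H0} is a form of the negativity of kernels of Higgs fields \cite{Zu00}, which Popa and Wu derived from Saito's vanishing theorem in \cite{PW16}. What we add is \eqref{E:H1}, which comes from the next degree of Saito's theorem, and its use in extending $\sigma$ to larger bundles. The bound $r\leq n$ is essential for this, so we cannot replace the family by a fiber power, as is often done.
\end{remark}

We now compare with earlier work. Viehweg's hyperbolicity conjecture and its refinements, \cite{VZ02}, \cite{CP19}, \cite{PS17}, \cite{WW23}, and the recent preprints \cite{OA26a}, \cite{OA26b}, constrain the base through its log-Kodaira dimension or through the existence of log-symmetric differentials. Many of the bases above pass these tests. For a curve of degree $d\geq 4$ with $\delta$ nodes, the log-Chern numbers of the complement satisfy $c_1^2-c_2=\delta-3d+6$, so the log-cotangent bundle is big as soon as $\delta>3d-6$. Theorem \ref{T:complete intersection} applies to varieties with ample cotangent bundle, see Corollary \ref{C:ample}. For families of canonically polarized manifolds and $P=\PP^m$, Viehweg and Zuo \cite{VZ02} proved isotriviality for all degrees when $c<m/2$, or when $I=\emptyset$ and $c<m$. Theorem \ref{T:complete intersection} has no bound on $c$.

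The topological models for our theorems are the Lefschetz theorem and Nori's theorem \cite{No83}. By the latter, an irreducible plane curve with $\delta$ nodes and $\kappa$ cusps has a complement with abelian fundamental group if $2\delta+6\kappa<d^2$. Such statements imply isotriviality when the fibers satisfy a Torelli theorem. Litt \cite{Li18} proved Lefschetz theorems for maps to targets with nef cotangent bundle. We assume neither property. The conjectural topological hyperbolicity of moduli spaces \cite{LSZ} suggests that an abelian fundamental group alone should force isotriviality. We fall short of this: our hypotheses depend on $n$, and they do not cover all nodal curves or all complete intersections.

Section 2 deduces Theorems \ref{T:discriminant} and \ref{T:complete intersection} from Theorem \ref{T:main}. Section 3 proves Theorem \ref{T:main}, granting Claim \ref{C:main}. That claim is proved in Section 4 with the help of mixed Hodge modules.

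We work over $\mathbb{C}$. Varieties and finite \'etale covers are irreducible. A symmetric $r$-linear form on a vector bundle is identified with a homogeneous polynomial of degree $r$ on its fibers.

\section{Proof of Theorems \ref{T:discriminant} and \ref{T:complete intersection}}
In both proofs, $T_Y(-\log S)$ is obtained from a kernel inside a bundle $\cA$ that is filtered by nef line bundles. By \eqref{E:H0}, the form $\sigma$ cannot extend to $\cA$. On the other hand, \eqref{E:H1} kills the global obstructions to extending it.

\begin{proof}[Proof of Theorem \ref{T:discriminant}]
\emph{Step 0.}
By Bertini's theorem, a general plane meets $S$ in an irreducible curve and has irreducible preimage in the given cover. Two general points of the cover lie over such a plane, so the restricted family is not birationally isotrivial. Hence we may take $m=2$. Let $\cN$, $r$ and $\sigma$ be given by Theorem \ref{T:main}. Being reflexive on a smooth surface, $\cN$ is locally free.

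Let $s$ be an equation of $S$ on $W=\mathbb{C}^3$, and put $\cA=W\otimes\OO(1)$. The differential of $s$ is a map $ds:\cA\to \OO(d)$. Its image is $J(d)$, where $J$ is the ideal generated by the three partial derivatives of $s$. By the Euler sequence, its kernel $\cK$ is isomorphic to $T_{\PP^2}(-\log S)$. We regard $\sigma$ as a form on $\cK$.

At a point $p\in\Sing S$, take affine coordinates $x,y$ and put $j_p=(s_x,s_y)\subset J_p$. This ideal is generated by a regular sequence, and its colength is the Milnor number $\mu_p$. So $j_p^n$ has colength $\binom{n+1}{2}\mu_p$. Let $e_0\geq 0$ be the least integer with $H^0(J^n(e_0))\neq 0$. The forms of degree $e_0-1$ inject into $H^0(\OO/J^n)$, and therefore
$$e_0(e_0+1)\leq n(n+1)\mu.$$
Thus it is enough to prove
\begin{equation}\label{E:goal}
\frac{d}{b+1}<\frac{3e_0}{2}.
\end{equation}
This is clear if $e_0\geq d$, so we assume that $e_0<d$.

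\emph{Step 1.}
Let $0\neq g\in H^0(J^n(e_0))$. We show that $g\sigma$ extends to a form of degree $r$ on $\cA$ with values in $\cN(e_0)$.

First we work locally, and trivialize the line bundles. For a local section $\xi$ of $\cA$, the map
$$p_\xi:\cA\to\cK,\qquad \eta\mapsto ds(\xi)\,\eta-ds(\eta)\,\xi$$
restricts on $\cK$ to multiplication by $ds(\xi)$. Given $\xi_1,\dots,\xi_r$, the form
$$\eta\mapsto\sigma\big(p_{\xi_1}(\eta),\dots,p_{\xi_r}(\eta)\big)$$
is therefore an extension of $ds(\xi_1)\cdots ds(\xi_r)\,\sigma$. These products generate $J^r$, which contains $J^n$. So $g\sigma$ extends near every point.

The difference of two local extensions vanishes on $\cK$. Away from $\Sing S$ it is thus uniquely divisible by the linear form $ds$. The quotient extends across the finite set $\Sing S$, because $\cN$ is locally free. Hence the local extensions form a torsor under
$$\cN(e_0-d-r+1)\otimes \Sym^{r-1}W^*.$$
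As $e_0-d-r+1<0$, this sheaf has no $H^1$ by \eqref{E:H1}. So a global extension exists.

\emph{Step 2.}
Now choose a non-zero homogeneous polynomial $g$ of least degree $e$ for which $g\sigma$ has a global extension
$$\tau\in H^0\big(\cN(e-r)\big)\otimes\Sym^rW^*.$$
We no longer ask that $g$ lies in $J^n$. By Step 1, $e\leq e_0<d$. Since $\tau\neq 0$, \eqref{E:H0} gives $e>0$.

Let $\Gamma$ be a reduced irreducible component of the curve $g=0$, and let $\gamma\leq e$ be its degree. Since $S$ is irreducible of degree $d>e$, we have $\Gamma\not\subset S$. The form $\tau$ does not vanish identically along $\Gamma$, for otherwise we could divide both $\tau$ and $g$ by the equation of $\Gamma$. So for general $a\in W$, the section $\tau(a)\in H^0(\cN(e-r))$ has non-zero restriction to $\Gamma$. The derivative $\partial_as=ds(a)$ also has non-zero restriction to $\Gamma$, as $\Sing S$ is finite. Let $R$ be the part of the Cartier divisor $\operatorname{div}(\partial_as|_\Gamma)$ that is supported outside $\Sing S$.

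The section $\tau(a)|_\Gamma$ vanishes on the scheme $R$. Indeed, near a point outside $\Sing S$, trivialize the line bundles and pick $\xi$ with $ds(\xi)=1$. Then $a'=a-(\partial_as)\,\xi$ is a section of $\cK$, and
$$\tau(a)\equiv\tau(a')=g\,\sigma(a')\pmod{\partial_as}.$$
We obtain a non-zero map of locally free sheaves on the integral curve $\Gamma$,
$$\OO_\Gamma(R)\otimes\OO(r-e)\to\cN|_\Gamma ,$$
and such a map is injective. Since $H^0(\cN)=0$ and $H^1(\cN(-\gamma))=0$, the target has no global sections. So neither has the source, and Riemann--Roch gives
\begin{equation}\label{E:upper}
\deg R+(r-e)\gamma\leq p_a(\Gamma)-1=\frac{\gamma(\gamma-3)}{2}.
\end{equation}

\emph{Step 3.}
It remains to bound $\deg R$ from below. Let $\ord$ be the order of vanishing along a branch of $\Gamma$ at a point $p\in \Sing S$. Differentiating $s$ along a parametrization of the branch, we find
$$\ord s\geq \ord\mathfrak{m}_p+\ord j_p.$$
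Since $\mathfrak{m}_p^{\mu_p}\subset j_p$, we also have $\ord j_p\leq b\cdot\ord\mathfrak{m}_p$. For general $a$, it follows that
$$\ord\partial_as=\ord J_p\leq\ord j_p\leq\frac{b}{b+1}\ord s.$$
We sum over all such branches and apply B\'ezout's theorem twice:
$$\deg R\geq (d-1)\gamma-\frac{b}{b+1}\,d\gamma=\Big(\frac{d}{b+1}-1\Big)\gamma .$$
Together with \eqref{E:upper}, $r\geq1$ and $\gamma\leq e\leq e_0$, this yields
$$\frac{d}{b+1}\leq e-r+\frac{\gamma-1}{2}\leq\frac{3e_0-3}{2},$$
which proves \eqref{E:goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:complete intersection}]
Shrinking $U$, we may assume that $c\geq 1$. All the $D_i$ are ample, so the smooth scheme $Y$ is connected. Put $S=Y\setminus U$. Suppose that there is a family which is not birationally isotrivial, and take $\cN$, $r\leq n$ and $\sigma$ from Theorem \ref{T:main}.

Consider the sheaf on $P$ of tuples $(\xi,\nabla_1,\dots,\nabla_c)$, where $\xi$ is a section of $T_P(-\log L)$, and $\nabla_i$ is a differential operator of order at most one on $\OO_P(D_i)$ with symbol $\xi$. It is an extension of $T_P(-\log L)$ by $\OO_P^{\oplus c}$. If $P=\PP^m$ and $L=0$, it is isomorphic to $\OO(1)^{\oplus (m+1)}\oplus\OO^{\oplus (c-1)}$. Let $\cA$ be its restriction to $Y$. In either case of the theorem, $\cA$ has a filtration whose quotients are nef line bundles. The same is then true of all tensor products of its exterior and symmetric powers.

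Let $s_i$ be the section defining $D_i$. Evaluating $\nabla_i$ on $s_i$ gives an $\OO_Y$-linear map $\cA\to\OO_Y(D_i)$. The sum of these maps is surjective. Indeed, at a point where $s_i\neq0$ we use the $i$-th summand of $\OO^{\oplus c}$, and for the remaining indices we use the normal crossing condition. Define vector bundles
$$\mathcal{B}_i=\bigoplus_{l\leq i}\OO_Y(D_l),\qquad \cK_i=\ker(\cA\to\mathcal{B}_i),\qquad 0\leq i\leq c.$$
For a section of $\cK_c$, the vector field $\xi$ is tangent to $Y$ and preserves the ideal of $S$, and all such vector fields occur. So $\sigma$ defines a non-zero element of $\Hom(\Sym^r\cK_c,\cN)$. We will extend it step by step to $\Sym^r\cK_0=\Sym^r\cA$, which contradicts \eqref{E:H0}.

The surjection $\cK_i\to\OO_Y(D_{i+1})$ has kernel $\cK_{i+1}$. It induces an exact sequence
$$0\to\Sym^r\cK_{i+1}\to\Sym^r\cK_i\to\Sym^{r-1}\cK_i\otimes\OO_Y(D_{i+1})\to0.$$
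Put $t=r-1\leq n-1$. A symmetric power is a direct summand of a tensor power, so it suffices to show that
\begin{equation}\label{E:ext}
\Ext^1\big(\cK_i^{\otimes t}(D_{i+1}),\cN\big)=0\qquad\text{for }0\leq i<c.
\end{equation}

The Buchsbaum--Rim complex of the surjection $\cA\to\mathcal{B}_i$, \cite[A2.6]{Ei95}, gives an exact sequence $\mathcal{P}_1\to\mathcal{P}_0\to\cK_i\to0$, where
$$\mathcal{P}_0=\wedge^{i+1}\cA\otimes(\det\mathcal{B}_i)^{-1},\qquad
\mathcal{P}_1=\wedge^{i+2}\cA\otimes\mathcal{B}_i^*\otimes(\det\mathcal{B}_i)^{-1}.$$
Hence there is an exact sequence
$$\mathcal{Q}_1\to\mathcal{Q}_0\to\cK_i^{\otimes t}(D_{i+1})\to0,$$
in which $\mathcal{Q}_0=\mathcal{P}_0^{\otimes t}(D_{i+1})$, and $\mathcal{Q}_1$ is a sum of $t$ copies of $\mathcal{P}_1\otimes\mathcal{P}_0^{\otimes (t-1)}(D_{i+1})$. Both are filtered by line bundles, each of which is the product of a nef line bundle with the bundle of
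$$D_{i+1}-t(D_1+\dots+D_i)\qquad\text{or}\qquad D_{i+1}-t(D_1+\dots+D_i)-D_l,\quad l\leq i.$$
These divisors are ample because $t+1\leq n$. By \eqref{E:H0} and \eqref{E:H1}, we get $\Hom(\mathcal{Q}_1,\cN)=0$ and $\Ext^1(\mathcal{Q}_0,\cN)=0$. Let $\mathcal{R}$ be the image of $\mathcal{Q}_1$ in $\mathcal{Q}_0$. Then $\Hom(\mathcal{R},\cN)=0$, and the group in \eqref{E:ext} lies between $\Hom(\mathcal{R},\cN)$ and $\Ext^1(\mathcal{Q}_0,\cN)$ in an exact sequence. This proves \eqref{E:ext}.
\end{proof}

\begin{coro}\label{C:ample}
For all $n\geq 1$ and $m\geq 2$, there is a smooth projective $m$-fold with ample cotangent bundle and fundamental group $\mathbb{Z}^{4m}$ with the following property. On each of its finite \'etale covers, every smooth projective family of varieties of general type of dimension at most $n$ is birationally isotrivial.
\end{coro}
\begin{proof}
Let $H$ be very ample on a simple abelian variety of dimension $2m$. Take general $D_i\in|d_iH|$ for $1\leq i\leq m$, with $d_1\gg0$ and $d_i>n(d_1+\dots+d_{i-1})$. Their intersection has ample cotangent bundle by \cite[\S 2]{De05}. Now apply the Lefschetz theorem and Theorem \ref{T:complete intersection}.
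\end{proof}

\section{Proof of Theorem \ref{T:main}}
We use the cyclic covering construction of \cite{VZ01} and \cite{VZ02}. The positivity coming from the variation of the family is recorded in the local monodromy along one auxiliary divisor. This is what lets us keep the fiber dimension equal to $n$.

\begin{proof}
\emph{Step 0.}
Let $U'\to Y\setminus S$ be the given cover, let $\pi:Y'\to Y$ be the normalization of $Y$ in it, and put $S'=\pi^{-1}S$. Extend the family to a morphism $f:X\to Y'$ with $X$ smooth and projective. We can arrange that the reduced divisor $D$, formed by $f^{-1}S'$ and the closure of $\operatorname{Supp}\Delta$, has simple normal crossings.

We denote by $Y_\circ\subset Y$ an open subset whose complement has codimension at least $2$. It will be shrunk finitely many times, and a subscript $\circ$ indicates restriction to its preimage. We may assume that $Y'_\circ$, $S_\circ$ and $S'_\circ$ are smooth, so that
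$$\pi^*\Omega^1_Y(\log S)=\Omega^1_{Y'}(\log S')\quad\text{on }Y'_\circ.$$
We may also assume that $f$ is flat over $Y'_\circ$. By generic smoothness, we may further assume that every stratum of $D_\circ$ lying over $S'_\circ$ is smooth over $S'_\circ$. A local equation of $S'$ pulls back to a unit times a monomial. It follows that
$$\Omega^1_f=\Omega^1_X(\log D)\big/f^*\Omega^1_{Y'}(\log S')$$
is locally free of rank $n$ on $X_\circ$. Put $\Omega^p_f=\wedge^p\Omega^1_f$ and $\omega_f=\Omega^n_f$.

\emph{Step 1.}
We show that for some $k>0$ there are non-zero sections
\begin{equation}\label{E:sections}
s_0,s_1\in H^0(X_\circ,\omega_f^{\otimes k})\quad\text{with}\quad s_1=f^*\varphi\cdot s_0,
\end{equation}
where $\varphi$ is a non-constant rational function on $Y'$.

The generic fiber has a log-canonical model by \cite{BCHM}. We need two results of Kov\'acs and Patakfalvi, \cite[\S 6 and Corollary 8.3]{KP17}.
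\begin{itemize}
\item There are a smooth projective variety $\bar Y$, a generically finite surjection $\bar Y\to Y'$, a surjection $\bar Y\to B$ onto a normal projective variety, and a family of stable pairs $(Z,\Delta_Z)\to B$ of maximal variation, with the following property. The generic fiber of the pull-back $(\bar Z,\Delta_{\bar Z})\to\bar Y$ is the base change of the log-canonical model above.
\item For a family of stable pairs of maximal variation with klt general fiber, $K_{Z/B}+\Delta_Z$ is big.
\end{itemize}
Our family is not birationally isotrivial, so $\dim B>0$. A multiple of $K_{Z/B}+\Delta_Z$ is linearly equivalent to an effective divisor plus the pull-back of a very ample divisor on $B$. Thus for some $k_0$ there are two sections $t_0,t_1$ of $k_0(K_{\bar Z/\bar Y}+\Delta_{\bar Z})$ whose ratio is a non-constant rational function $\bar\varphi$ on $\bar Y$.

Shrink $Y_\circ$ so that $\bar Y_\circ\to Y'_\circ$ is finite. Let $\nu:\bar X\to X$ be the normalization of $X$ in the function field of $\bar Z$. The $t_i$ are rational sections of $\nu^*\omega_f^{\otimes k_0}$. We check that they are regular along every prime divisor $\bar E\subset\bar X_\circ$.

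If $\bar E$ dominates $\bar Y$, this holds because the generic fiber and its log-canonical model have the same log-pluricanonical sections, and $\Delta\leq D$. Otherwise $\bar E$ lies over prime divisors $\bar G\subset\bar Y$ and $G\subset Y'$. Let $\eta$ generate $\omega_{Y'}(G)$ at the generic point of $G$. Its pull-back generates $\omega_{\bar Y}(\bar G)$ at the generic point of $\bar G$. Over that point, the pair obtained by adding the pull-back of $\bar G$ to $(\bar Z,\Delta_{\bar Z})$ is log-canonical, by inversion of adjunction. So the pluricanonical form $t_i\otimes\eta^{\otimes k_0}$ has a pole of order at most $k_0$ along $\bar E$.

Let $w$ generate $\omega_f$ at the generic point of $\nu(\bar E)$. The form $w\wedge\eta$ has a pole of order exactly one along $\nu(\bar E)$. This is the definition of $\omega_f$ if $G\subset S'$, and it follows from the smoothness of $f$ if $G\not\subset S'$. Hence $w\wedge\eta$ also has a pole of order exactly one along $\bar E$. Therefore $t_i/w^{k_0}$ is regular along $\bar E$, as required.

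Now take the norms $s_0=\operatorname{Nm}_\nu(t_0)$ and $s_1=\operatorname{Nm}_\nu(t_1-\lambda_0 t_0)$, with $\lambda_0\in\mathbb{C}$. Their ratio is the pull-back of $\varphi=\operatorname{Nm}_{\bar Y/Y'}(\bar\varphi-\lambda_0)$. Since $\bar\varphi$ is transcendental over $\mathbb{C}$, its characteristic polynomial over $\mathbb{C}(Y')$ has a non-constant coefficient. So $\varphi$ is non-constant for general $\lambda_0$, which gives \eqref{E:sections}.

\emph{Step 2.}
Choose a proper closed subset $\Sigma_0\subset Y'$ that contains $S'$, the complement of $Y'_\circ$, and the poles of $\varphi$. We also require that $X\setminus(D\cup\operatorname{div}s_0)$ is a topological fiber bundle over $Y'\setminus\Sigma_0$. For general $\lambda\in\mathbb{C}$, the function $\varphi-\lambda$ has a simple zero along a prime divisor $H\not\subset\Sigma_0$. Put $\ell=2k$ and
$$s=s_0\,(s_1-\lambda s_0)=f^*(\varphi-\lambda)\,s_0^2\ \in\ H^0(X_\circ,\omega_f^{\otimes \ell}).$$

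Let $\Sigma\subset Y$ be a reduced divisor such that $\Sigma'=\pi^{-1}\Sigma$ contains $\Sigma_0$ and the zeros of $\varphi-\lambda$. Extracting an $\ell$-th root $z$ of $s$ gives an \'etale $\mu_\ell$-cover $X^*$ of
$$X\setminus\big(D\cup\operatorname{div}s\cup f^{-1}\Sigma'\big).$$
Choose a smooth projective equivariant compactification $\tilde X$ of $X^*$ with simple normal crossing boundary $\tilde D$ and with a morphism $\psi:\tilde X\to X$. Put $g=f\circ\psi$. After enlarging $\Sigma$ and modifying $\tilde X$ over it, all strata of $(\tilde X,\tilde D)$ are smooth over $Y'\setminus\Sigma'$. As in Step 0, we shrink $Y_\circ$ so that $\Sigma_\circ$ is smooth and
$$\Omega^1_g=\Omega^1_{\tilde X}(\log\tilde D)\big/g^*\Omega^1_{Y'}(\log\Sigma')$$
is locally free on $\tilde X_\circ$.

The local system $\mathbb{V}=R^n(g|_{X^*})_*\mathbb{Q}$ on $Y'\setminus\Sigma'$ underlies an admissible, graded-polarizable variation of mixed Hodge structure. Let $\mathcal{V}$ be its Deligne extension to $Y'_\circ$ with residue eigenvalues in $[0,1)$. By \cite{Ka71}, \cite[\S5]{SZ85} and \cite[\S7]{IKN05}, the sheaves
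$$E^q:=R^qg_*\Omega_g^{n-q}\simeq\Gr_F^{n-q}\mathcal{V}$$
are locally free on $Y'_\circ$, and the Higgs field $\theta:E^q\to E^{q+1}\otimes\Omega^1_{Y'}(\log\Sigma')$ is the connecting map of
\begin{equation}\label{E:Koszul}
0\to g^*\Omega^1_{Y'}(\log\Sigma')\otimes\Omega_g^{n-q-1}\to\Omega^{n-q}_{\tilde X}(\log\tilde D)/\mathcal{I}^2\to\Omega_g^{n-q}\to0.
\end{equation}
Here $\mathcal{I}$ is the ideal generated by the log-one-forms of the base.

The group $\mu_\ell$ acts on all these objects. Let $\chi$ be the primitive character by which it acts on $z$. A subscript $\chi$ denotes the corresponding eigenspace.

Near a general point of $H$, the cover given by an $\ell$-th root of $s_0^2$ is topologically trivial over the base. Multiplying this root by $(\varphi-\lambda)^{1/\ell}$ gives $z$. So the monodromy of $\mathbb{V}$ around $H$ is induced by a generator of $\mu_\ell$. As $\ell\geq2$, we conclude that
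\begin{equation}\label{E:residue}
\text{the residue of $\mathcal{V}_\chi$ along $H$ is a scalar }\alpha\in\tfrac1\ell\mathbb{Z},\text{ with }0<\alpha<1.
\end{equation}

\emph{Step 3.}
On $Y'_\circ$, define
$$\cN'=\bigoplus_q\ker\Big(\theta:E^q_\chi\to E_\chi^{q+1}\otimes\Omega^1_{Y'}(\log\Sigma')\Big).$$

\begin{claim}\label{C:main}
The sheaf $\pi_*\cN'$ is the restriction to $Y_\circ$ of a reflexive sheaf $\cN$ on $Y$ which satisfies \eqref{E:H0} and \eqref{E:H1}.
\end{claim}

\emph{Step 4.}
Granting the claim, we construct $\sigma$. On $Y'_\circ$, put
$$F^q=R^qf_*\big(\Omega_f^{n-q}\otimes\omega_f^{-1}\big),$$
so that $F^0=\OO$. Take the analogue of \eqref{E:Koszul} for $f:(X,D)\to(Y',S')$ and tensor it with $\omega_f^{-1}$. Its connecting maps are
$$\theta_f:F^q\to F^{q+1}\otimes\Omega^1_{Y'}(\log S').$$
The root $z$ is a regular section of $\psi^*\omega_f$ on $\tilde X_\circ$. Pulling back forms and multiplying by $z$ maps the twisted sequence for $f$ to the sequence \eqref{E:Koszul}. We obtain maps $\rho:F^q\to E^q_\chi$ with
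$$\theta\circ\rho=(\rho\otimes\iota)\circ\theta_f,$$
where $\iota$ is the inclusion of $\Omega^1_{Y'}(\log S')$ in $\Omega^1_{Y'}(\log \Sigma')$. The section $u=\rho(1)$ is the relative $n$-form $z$, so it is non-zero.

Let $r$ be the largest integer such that the iterate $\theta^r(u)$ is non-zero. Then $r\leq n$, since $E^{n+1}=0$. The section $\rho(\theta_f^r(1))$ defines a non-zero map
$$T_{Y'}(-\log S')^{\otimes r}\to E^r_\chi ,$$
which agrees with $\theta^r(u)$ outside $\Sigma'$. It is symmetric because $\theta\wedge\theta=0$. Its image lies in $\cN'$ because $\theta^{r+1}(u)=0$. In both assertions we use that the $E^q$ are torsion free.

Since $T_{Y'}(-\log S')=\pi^*T_Y(-\log S)$ on $Y'_\circ$, adjunction gives a non-zero map $\Sym^rT_Y(-\log S)\to\cN$ over $Y_\circ$. It extends to a map $\sigma$ on $Y$, as $\cN$ is reflexive. Finally $r\geq1$, since $H^0(Y,\cN)=0$ by \eqref{E:H0}.
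\end{proof}

The hypotheses on the fibers and on their variation were used only to obtain \eqref{E:sections}. This gives a version for the plane of the question of Catanese and Schneider on the number of singular fibers, which is answered in \cite{VZ01} and \cite{We20}.

\begin{coro}
Let $X$ be a smooth projective variety of dimension $n+2$ with $\kappa(X)\geq0$. Let $f:X\to\PP^2$ be a surjective morphism with connected fibers, smooth outside an irreducible curve $S$. Assume that $f^*S$ is reduced with simple normal crossings away from finitely many fibers. Then $S$ satisfies the inequality of Theorem \ref{T:discriminant}.
\end{coro}
\begin{proof}
Take $\Delta=0$. Away from finitely many fibers, $\omega_f=\omega_X\otimes f^*\OO(3)$. If $t$ is a non-zero section of $\omega_X^{\otimes k}$, then $s_0=t\,x_0^{3k}$ and $s_1=t\,x_1^{3k}$ satisfy \eqref{E:sections}. Steps 2--4 now give the conclusion of Theorem \ref{T:main}, which is all that the proof of Theorem \ref{T:discriminant} uses.
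\end{proof}

\section{Mixed Hodge modules and the proof of Claim \ref{C:main}}
Let $Y$ be a smooth projective variety of dimension $m\geq1$, let $\Sigma$ be any reduced divisor on it, and let $j:Y\setminus\Sigma\to Y$ be the inclusion. Let $\mathbb{W}$ be an admissible, graded-polarizable variation of mixed Hodge structure on $Y\setminus\Sigma$. Since $j$ is affine, $Rj_*\mathbb{W}[m]$ underlies a mixed Hodge module $\mathcal{M}$. Each $\Gr^F_p\DR\mathcal{M}$ is a complex of coherent sheaves in degrees $-m,\dots,0$, and it is acyclic for all but finitely many $p$. We use three results of Saito.
\begin{enumerate}
\item[(a)] For an ample line bundle $M$ and $i<0$, we have
$$\mathbb{H}^i\big(Y,\Gr^F_p\DR\mathcal{M}\otimes M^{-1}\big)=0,$$
by \cite[Proposition 2.33]{Sa90}.
\item[(b)] If $\mathbf{D}\mathcal{M}$ is the dual mixed Hodge module, then
$$\Gr^F_p\DR\mathcal{M}\simeq\mathbf{R}\mathcal{H}om\big(\Gr^F_{-p}\DR\mathbf{D}\mathcal{M},\,\omega_Y[m]\big),$$
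by \cite[2.4.3]{Sa88}.
\item[(c)] On the open set where $\Sigma$ is smooth, let $\mathcal{W}$ be the Deligne extension of $\mathbb{W}$ with residue eigenvalues in $[0,1)$. There $\bigoplus_p\Gr^F_p\DR\mathcal{M}$ is naturally quasi-isomorphic to the Higgs complex
$$\Gr_F\mathcal{W}\xrightarrow{\ \theta\ }\Gr_F\mathcal{W}\otimes\Omega^1_Y(\log\Sigma)\to\cdots\to\Gr_F\mathcal{W}\otimes\Omega^m_Y(\log\Sigma),$$
starting in degree $-m$, by \cite[Proposition 3.11]{Sa90}.
\end{enumerate}
Define
$$\cK(\mathbb{W})=\bigoplus_p\mathcal{H}^{-m}\big(\Gr^F_p\DR\mathcal{M}\big).$$
By (c), this sheaf is the kernel of $\theta$ on $\Gr_F\mathcal{W}$ away from the singular locus of $\Sigma$.

\begin{prop}\label{P:vanishing}
The sheaf $\cK(\mathbb{W})$ is reflexive. For every ample line bundle $M$, we have $H^0(Y,\cK(\mathbb{W})\otimes M^{-1})=0$. If $m\geq2$, then also $H^1(Y,\cK(\mathbb{W})\otimes M^{-1})=0$.
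\end{prop}
\begin{proof}
The complex $\Gr^F_{-p}\DR\mathbf{D}\mathcal{M}$ lies in degrees $\leq0$. So (b) gives
$$\mathcal{H}^{-m}\big(\Gr^F_p\DR\mathcal{M}\big)\simeq\mathcal{H}om\big(\mathcal{H}^0\Gr^F_{-p}\DR\mathbf{D}\mathcal{M},\,\omega_Y\big),$$
which is reflexive.

Put $K=\Gr^F_p\DR\mathcal{M}\otimes M^{-1}$. It has no cohomology sheaves in degrees below $-m$. The hypercohomology spectral sequence therefore gives
$$H^0(Y,\mathcal{H}^{-m}K)=\mathbb{H}^{-m}(Y,K),\qquad H^1(Y,\mathcal{H}^{-m}K)\hookrightarrow\mathbb{H}^{1-m}(Y,K).$$
By (a), the first group vanishes, and the second one vanishes if $m\geq 2$.
\end{proof}

\begin{proof}[Proof of Claim \ref{C:main}]
Take $\mathbb{W}=\pi_*\mathbb{V}$, and put $\cN=\cK(\mathbb{W})_\chi$. This is a direct summand of $\cK(\mathbb{W})$. By Proposition \ref{P:vanishing}, it is reflexive and satisfies \eqref{E:H1}.

Near a point of $\Sigma'_\circ$, the map $\pi$ raises one coordinate to some power $e$. A residue eigenvalue $\beta\in[0,1)$ of $\mathcal{V}$ gives the residue eigenvalues $(\beta+i)/e$, $0\leq i<e$, of $\pi_*\mathcal{V}$. These lie in $[0,1)$ again, so $\mathcal{W}=\pi_*\mathcal{V}$ on $Y_\circ$. The Hodge filtrations correspond, as both are obtained by saturating the filtration on the open part. Moreover $\pi^*\Omega^1_Y(\log\Sigma)=\Omega^1_{Y'}(\log\Sigma')$ on $Y'_\circ$. Hence (c) identifies $\cN|_{Y_\circ}$ with $\pi_*\cN'$.

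It remains to prove \eqref{E:H0}. Suppose that $M$ is nef and that $M\to\cN$ is a non-zero map. By adjunction we get a non-zero map $\pi^*M\to\cN'$ on $Y'_\circ$. Let $C\subset Y_\circ$ be a general complete intersection curve of very ample divisors of $Y$, and put $C'=\pi^{-1}C$. By Bertini's theorem, $C'$ is a smooth connected projective curve, transversal to $\Sigma'$. It meets $H$, because it is an intersection of ample divisors of $Y'$. By restriction we obtain a non-zero map
$$\pi^*M|_{C'}\to\Gr_F\mathcal{V}_\chi|_{C'},$$
whose image is killed by the Higgs field of $\mathbb{V}|_{C'}$.

Choose a finite cover $h:C''\to C'$ by a smooth connected curve, with ramification index $\ell$ at some point $c$ lying over $C'\cap H$. Let $\mathcal{V}''$ be the Deligne extension of $h^*\mathbb{V}$ across $h^{-1}\Sigma'$ with residue eigenvalues in $[0,1)$. Pulling back multiplies residues by ramification indices, so $h^*\mathcal{V}\subset\mathcal{V}''$. By \eqref{E:residue}, the residue of $h^*\mathcal{V}_\chi$ at $c$ is $\ell\alpha\geq1$. Therefore
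$$h^*\mathcal{V}_\chi\subset\mathcal{V}''_\chi(-c).$$
This inclusion respects the Hodge filtrations and is an isomorphism at the generic point. Hence we obtain a non-zero map
$$h^*\pi^*M\otimes\OO_{C''}(c)\to\cK(h^*\mathbb{V}).$$
The line bundle on the left has positive degree. This contradicts Proposition \ref{P:vanishing} on the curve $C''$, and so \eqref{E:H0} holds.
\end{proof}

\end{document}
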